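\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\numberwithin{table}{section}

\begin{document}
\title[Classification of octic arrangements]
{Classification of octic arrangements without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cynk and Kocel--Cynk proved by computer that the arrangements of eight planes which define double octic Calabi--Yau threefolds fall into 455 combinatorial types, and that each type but one is exhausted by a family over a rational variety. We give a proof by hand. Three constructions decide which incidence tables occur: a reduction to eight points in a plane, a pair of involutions of a line, and the group law of an elliptic curve. The types are then counted by means of small graphs.
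\end{abstract}
\maketitle

\section*{Introduction}

Eight distinct planes in the complex space $\PP^3$ form an \emph{octic arrangement} if no line lies on four of them and no point lies on six. By \cite{CSz}, the double cover of $\PP^3$ branched along such an arrangement has a Calabi--Yau resolution, known as a \emph{double octic}.

C.~Meyer \cite{Meyer} found 450 types of octic arrangements by a search through equations with small coefficients. S.~Cynk and B.~Kocel--Cynk introduced incidence tables in \cite{CK1} and completed the classification in \cite{CK2}. There are 455 types. For 454 of them, a single family over a rational variety contains all arrangements of that type up to projective equivalence. The last type consists of two arrangements conjugate over $\QQ(\sqrt5)$. Their proof generates 515 candidate tables in Magma, examines an ideal of minors for each, and parametrizes the non-empty solution sets one by one. The related results of matroid theory also rest on computer calculations: the catalogue \cite{BCH}, the list of non-representable matroids on eight elements \cite{MR}, and the study of realization spaces in \cite{CL}.

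The purpose of this paper is to prove the classification theorem without any of these computations. We decide realizability for whole classes of tables at once, so that no list of tables or equations is needed. Apart from maps of $\PP^1$, coordinates enter in four short calculations. The count remains a finite enumeration, but it concerns graphs with a few edges and is carried out in the text.

Several of the tools come from earlier work. The root lattice of a set of points is classical \cite{DO}. Realizing a plane configuration by mapping a quotient of this lattice to a cubic curve is the method of \cite{GH,GHM}; we apply it also to space quartics. Removing a point that lies on few hyperplanes is the basic step of \cite{NY,CL}. The passage from space to the plane is the $Y$--$\Delta$ exchange \cite{OSV}. The involutions attached to opposite fourfold points appear in \cite{CK1}, where they pair the singular fibers of elliptic surfaces.

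In Section~\ref{sec:tables} we fix the terminology and state the theorem. Section~\ref{sec:ell} constructs configurations on elliptic curves. Sections~\ref{sec:five}, \ref{sec:opp} and~\ref{sec:rest} treat arrangements with a triple line or a fivefold point, those with opposite fourfold points, and the remaining ones. In Section~\ref{sec:class} we count the types.

\section{Incidence tables}\label{sec:tables}

We regard the eight planes as points $p_1,\dots,p_8$ of the dual space. The \emph{incidence table} is the set of coplanar quadruples. The \emph{combinatorial type} is the table up to renumbering, or equivalently the minimal incidence table of \cite{CK2}. The table is the set of non-bases of a matroid; our reference for matroids is \cite{Ox}.

\begin{defn}
A simple matroid $M$ of rank 4 on $\{1,\dots,8\}$ is \emph{admissible} if its lines have at most three points and its planes at most five. A \emph{triplet} is a line with three points, a \emph{quintuple} is a plane with five points, and a \emph{block} is a plane with four points that contains no triplet. We call $M$ \emph{sparse} if it has no triplets and no quintuples. Two disjoint blocks are \emph{opposite}.
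\end{defn}

Triplets, quintuples and blocks correspond to the triple lines, the fivefold points and the fourfold points off the triple lines. They satisfy the following rules.
\begin{itemize}
\item[(M1)] Two triplets share at most one point, and if they share one, their union is a quintuple. Two quintuples share at most three points, and if they share three, these form a triplet.
\item[(M2)] A triplet meets a quintuple in 0, 1 or 3 points.
\item[(M3)] A block meets a triplet in at most one point, and a quintuple or another block in at most two.
\end{itemize}
Conversely, any collection of sets satisfying these rules defines an admissible matroid. Its planes are the maximal sets among the quintuples, the blocks, the quadruples containing a triplet, and the 3-element sets.

Taking complements of all triplets, quintuples and blocks preserves the rules and gives the dual matroid $M^*$. The Gale transform $(I\,|\,A)\mapsto(-A^{T}\,|\,I)$ is a bijection between projective classes of realizations of a matroid and of its dual.

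\begin{defn}
A matroid has \emph{property} (R) if it has no complex realization, or if there is a family of realizations over an irreducible rational quasi-projective variety such that every realization is projectively equivalent, with its numbering, to a member of the family.
\end{defn}

Realizability and property (R) are both invariant under duality.

\begin{theorem}\label{thm:main}
There are exactly $455$ combinatorial types of octic arrangements. For each of $454$ types there is a family over an irreducible rational quasi-projective variety that contains every arrangement of this type up to projective equivalence. The remaining type consists of two projectively non-equivalent arrangements, which are Galois conjugate over $\QQ(\sqrt5)$.

More precisely, $451$ types have property \textup{(R)}. For three others the numbered arrangements form two families, conjugate over $\QQ(\sqrt{-3})$ and interchanged by a renumbering.
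\end{theorem}

We shall use the following observation twice.

\begin{lemma}\label{lem:add}
Let $N$ be a simple matroid of rank $3$ or a sparse admissible matroid, and let $e$ be a point such that $N\setminus e$ has property \textup{(R)}. Consider the hyperplanes $H\ni e$ of $N$ that are spanned by $H\setminus e$. If their intersection has the same dimension in all realizations of $N\setminus e$, then $N$ has property \textup{(R)}.
\end{lemma}
\begin{proof}
These intersections form a vector bundle over the base of the family for $N\setminus e$. The realizations of $N$ form an open, possibly empty, subset of this bundle.
\end{proof}

\section{Points on elliptic curves}\label{sec:ell}

Let $d=3$ or $4$. Let $\Pi$ be a set of $d$-element subsets of $\{1,\dots,8\}$, again called blocks, any two of which share at most $d-2$ points. For $d=4$ this is the same as a sparse admissible matroid. We identify subsets with their characteristic vectors and put
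\[
h(x)=\frac1d\sum x_i,\qquad \Lambda=\{x\in\ZZ^8: h(x)\in\ZZ\},\qquad
(x,y)=\sum x_iy_i-(d-2)h(x)h(y).
\]
The lattice $\Lambda$ is even. By the Cauchy--Schwarz inequality it is positive definite for $d=3$, and positive semidefinite with radical spanned by $\mathbf 1=(1,\dots,1)$ for $d=4$.

For distinct blocks we have $(A,A)=2$ and $(A,B)=\#(A\cap B)-(d-2)\le0$. Let $\Gamma$ be the graph on $\Pi$ with $-(A,B)$ edges between $A$ and $B$. A connected graph with positive semidefinite Cartan matrix is a Dynkin diagram $A_n$, $D_n$, $E_n$ or an extended diagram $\tilde A_n$, $\tilde D_n$, $\tilde E_n$. In the first case the matrix is definite. In the second its integral kernel is generated by a vector $\delta$ with positive coefficients \cite[Ch.~4]{Kac}. This applies to every component of $\Gamma$.

For $d=4$, a component $\tilde A_1$ is a pair of opposite blocks. The blocks of a cycle of length $n$ add up to $\frac n2\mathbf 1$, so $n$ is even.

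\begin{lemma}\label{lem:orth}
Let $d=4$.
\begin{enumerate}
\item A subgraph $A_2$ can be numbered $1234$, $1678$. The quadruples orthogonal to it are $15ij$, with $i\in\{2,3,4\}$ and $j\in\{6,7,8\}$, and their complements. Draw $15ij$ as an arrow $i\to j$ in the graph $K_{3,3}$, and its complement as $j\to i$. Then the blocks orthogonal to $A_2$ form disjoint directed paths and cycles.
\item Subgraphs $A_3$, $D_4$, $\tilde D_4$ are obtained, up to renumbering, by adding successively $2578$, $3568$, $4567$, and $\tilde A_3$ by adding $3456$ to $A_3$. The arrows orthogonal to $A_3$ or $\tilde A_3$ are those on the edge $26$ and on the square $\{3,4\}\times\{7,8\}$. The arrows orthogonal to $D_4$ or $\tilde D_4$ are those on $26$, $37$, $48$.
\item If two components of $\Gamma$ have at least three vertices, each of them is $A_3$ or $\tilde A_3$.
\item If all components are $A_1$ or $\tilde A_1$, the eight points can be identified with $\FF_2^3$ so that the blocks are affine planes.
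\end{enumerate}
\end{lemma}
\begin{proof}
Orthogonal quadruples are those sharing two points, which gives the lists in (1) and (2). Two arrows have a positive product exactly when they have a common head or a common tail. A quadruple meeting $1234$ once contains one point of $1234$ and omits one point of $5678$, and two such blocks must differ in both points. This gives the numbering in (2), and (3) follows from (2).

In (4), the size of every sum of blocks modulo 2 is divisible by 4. Choose $k$ blocks whose characteristic functions form a basis of the span of all blocks modulo constants. Each non-zero combination of them takes the value 1 four times. Hence they define a map to $\FF_2^k$ with fibers of equal size, which we identify with a linear projection of $\FF_2^3$.
\end{proof}

The seven planes of $\FF_2^3$ through a point, and the seven planes missing a point, will be called the two \emph{Fano systems}. They are dual to each other. Neither is realizable over $\CC$, since projecting the first from the common point gives the Fano plane. The only quadruples that meet all members of a Fano system in at most two points are the complements of its members.

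\begin{prop}\label{prop:ell}
Assume one of the following:
\begin{itemize}
\item $d=3$ and $\Pi$ contains no Fano plane;
\item $d=4$, no two blocks are opposite, $\Pi$ is not a Fano system, and $\Gamma$ does not have both $A_3$ and $\tilde A_3$ as components.
\end{itemize}
Then a smooth elliptic curve of degree $d$ in $\PP^{d-1}$ contains eight distinct points such that $d$ of them lie in a hyperplane exactly when they form a block.
\end{prop}
\begin{proof}
Let $L\subset\Lambda$ be the span of $\Pi$. By Lemma~\ref{lem:orth}(3), either $\Gamma$ has at most one extended component, or it has two copies of $\tilde A_3$, both with $\delta=2\cdot\mathbf 1$. If there is an extended component, then $h(\delta)\ge4$ and every Dynkin component is $A_1$ or $A_2$.

\emph{Step 1. If $x\in L$, $(x,x)=2$ and $h(x)\in\{0,1\}$, then $x\in\Pi$.}
Up to a multiple of $\delta$, the vector $x$ lies in the span of one component. Suppose first that $x$ itself does, and separate its positive and negative coefficients as $x=x_+-x_-$. Since $(x_+,x_-)\le0$, one of $x_\pm$ has square zero. That part is then zero or involves the whole component. So all coefficients of $x$ have the same sign, and their sum $h(x)$ shows that $x$ is a block. In the remaining case $x=r+k\delta$, where $k\ne0$ and $r$ is a root of $A_1$ or $A_2$. Then $|h(x)|\ge4-2$, which is excluded.

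\emph{Step 2. The torsion of $\Lambda/L$ is generated by two elements.}
If there are two copies of $\tilde A_3$, remove a vertex from one; this does not change $L$. As $\delta\neq0$ in $\ZZ^8$, the set $\Pi$ is now a basis of $L$. We must show that the kernel $V_p$ of $L/pL\to\Lambda/p\Lambda$ has dimension at most 2 for every prime $p$.

Let $p$ be odd. For a union of Dynkin diagrams with $r$ vertices, the Gram determinant contains $p$ at most $r/2$ times, and it is divisible by the square of the order of the torsion. Hence $\dim V_p\le r/4\le2$. If there is an extended component, removing one of its vertices leaves $r\le7$, so $\dim V_p\le1+1$.

Suppose that $\dim V_2\ge3$. An element of $V_2$ is a set $X$ of blocks with sum $2y$, where $y\in\Lambda$. Every vertex of $\Gamma$ has an even number of neighbors in $X$. If $X$ contains no cycle, its members are therefore mutually orthogonal, and $\#X=2(y,y)$ is divisible by 4.

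If $\Gamma$ has a cycle, the part of $X$ on the cycle is determined by two adjacent vertices. So some non-empty $X$ misses the cycle. This gives four disjoint edges in $K_{3,3}$, which is absurd.

If $\Gamma$ is a forest, take a 3-dimensional subspace of $V_2$. Its seven non-empty members have at least four blocks each, and a block that occurs in one of them occurs in exactly four. So at least seven blocks occur. Any two of them lie in a common member and are orthogonal. For $d=3$ we get seven triples on eight points meeting pairwise in one point, that is, a Fano plane. For $d=4$ we get exactly seven planes of $\FF_2^3$, one from each parallel class. Their characteristic functions satisfy three independent affine relations, so they lie in an affine hyperplane of the space of affine functions. This hyperplane is not parallel to the constants, so it is given by the value at some point. Thus $\Pi$ contains a Fano system, and having no opposite blocks it equals that system. Both cases were excluded.

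\emph{Step 3.} Let $E$ be an elliptic curve, embedded by the linear system $|d\cdot0|$. By Step~2 the group $\Lambda/L$ embeds in $E\cong(\mathbb R/\ZZ)^2$. As $E$ is divisible, the resulting map $\Lambda\to E$ extends to $\ZZ^8$. Let $p_i$ be the image of the basis vector $e_i$. By Step~1 we have $e_i-e_j\notin L$, so the points are distinct. Moreover $d$ of them add up to zero, that is, lie in a hyperplane, exactly when they form a block.
\end{proof}

\section{Triple lines and fivefold points}\label{sec:five}

We begin with a known fact about plane configurations (cf.\ \cite{GHM,NY}). The \emph{M\"obius--Kantor configuration} is the affine plane $\FF_3^2$ with one point removed.

\begin{lemma}\label{lem:plane}
A simple matroid $N$ of rank $3$ on at most eight points is realizable if and only if it contains no Fano plane. It has property \textup{(R)} unless it is the M\"obius--Kantor configuration.
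\end{lemma}
\begin{proof}
Assume that $N$ contains no Fano plane. If no line has four points, add free points if necessary and apply Proposition~\ref{prop:ell}. Otherwise put a line with at least four points at infinity. At most four points remain, and we need only give them the prescribed collinearities and parallelisms. A parallelism can be prescribed only between opposite sides of a quadrangle. A general quadrangle, a trapezoid and a parallelogram have 0, 1 and 2 such pairs, and three pairs would give a Fano plane.

For the second assertion, by Lemma~\ref{lem:add} and induction we may assume that each point lies on at least three lines with three or more points. Then no line has four points: each of its points would split the four outside points into two pairs in a different way. So $N$ is the Fano plane, or it has eight points, each joined by 3-point lines to all others but one. In the latter case, adding a ninth point to the four unjoined pairs gives a Steiner triple system on nine points, which is $\FF_3^2$.
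\end{proof}

Let $l$ and $q$ denote the numbers of triplets and quintuples.

\begin{prop}\label{prop:five}
Exactly seven non-sparse admissible matroids are not realizable. All non-sparse admissible matroids have property \textup{(R)}, except for one. It has two realizations, conjugate over $\QQ(\sqrt{-3})$ and interchanged by a renumbering.
\end{prop}
\begin{proof}
By duality assume that $12345$ is a quintuple, and call the other points $a,b,c$. In a realization, the lines $bc$, $ca$, $ab$ meet the plane $12345$ in collinear points $a',b',c'$. Accordingly, define $N$ on $\{1,\dots,5,a',b',c'\}$ by declaring the following triples dependent: $a'b'c'$; the triplets inside $12345$; $ija'$ if $ijbc$ is dependent in $M$; $ia'b'$ if $iabc$ is dependent in $M$; and likewise with the letters permuted. Then $N$ is a loopless matroid of rank 3. If $abc$ is not a triplet, it is the $Y$--$\Delta$ exchange of $M$ \cite{OSV}, and $a',b',c'$ are distinct points. If $abc$ is a triplet, it is the plane $12345$ with one new point $a'=b'=c'$.

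Conversely, given a realization of $N$, choose $a$ off the plane and $b$ on the line $ac'$. Let $c$ be the intersection of $ab'$ and $ba'$, or any fourth point of the line if these lines coincide. By the definition of $N$, this gives precisely the realizations of $M$. So $M$ is realizable if and only if $N$ is, and it inherits property (R) from $N$. We apply Lemma~\ref{lem:plane} after identifying parallel elements.

Suppose $N$ consists of a Fano plane and an element $z$. Up to isomorphism there are five possibilities.
\begin{itemize}
\item The element $z$ lies on no line of the Fano plane.
\item It is a fourth point of a line $m$, and $a'b'c'$ is the line $m$, or $z$ with two points of $m$, or another line.
\item It is parallel to a point, and this doubled point is one of $a',b',c'$.
\end{itemize}
Reading the definition of $N$ backwards, we get five admissible matroids, with $(l,q)=(0,1)$, $(0,1)$, $(2,1)$, $(1,2)$, $(3,3)$. The first two differ by the block $abcz$. Their duals are the non-realizable matroids with $l>0$ and $q=0$, which makes seven in all.

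The lines of the M\"obius--Kantor configuration are all equivalent, so it comes from a single $M$. This $M$ has a triplet, so duality gives no further exception. Take the affine plane $x+y+z=0$, with $a',b',c'$ at infinity on the lines $x=0$, $y=0$, $z=0$. The incidences other than $123$ give
\[
p_4=0,\quad p_5=(x,y,z),\quad p_1=(0,y,-y),\quad p_2=(-z,0,z),\quad p_3=(x,-x,0).
\]
The last three points are collinear if and only if $xy+yz+zx=0$. So $(x:y:z)$ is $(1:\omega:\omega^2)$ or its conjugate, where $\omega=e^{2\pi i/3}$. The map $p\mapsto p_5-p$, followed by the exchange of the first two coordinates, carries one configuration onto the other.
\end{proof}

\section{Opposite fourfold points}\label{sec:opp}

Let $M$ be sparse with opposite blocks $1234$ and $5678$. Every other block is the union of a pair from each. In a realization the two planes meet in a line $\ell$, which contains none of the eight points. For each of the twelve pairs $ij$ put $x_{ij}=\ell\cap p_ip_j$. Then a quadruple $ijkm$, with $i,j\le4<k,m$, is coplanar if and only if $x_{ij}=x_{km}$.

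By Desargues' involution theorem, $\{x_{12},x_{34}\}$, $\{x_{13},x_{24}\}$, $\{x_{14},x_{23}\}$ are three distinct orbits of an involution $\sigma$ of $\ell$, cut out by the conics through $p_1,\dots,p_4$. Conversely, any three distinct orbits so labelled come from a quadrangle, unique up to a projectivity fixing $\ell$ pointwise. Indeed, put $\ell$ at infinity and draw a triangle $p_1p_2p_3$ with the prescribed directions. Find $p_4$ from $x_{14}$ and $x_{24}$. The sixth direction is correct because an involution is determined by two orbits. In the same way $5678$ gives an involution $\tau$.

If $1256$, $1278$, $3456$ are blocks, then $x_{34}=x_{78}$. So a realizable matroid contains no \emph{V\'amos configuration}: a partition of the points into four pairs such that exactly five of the six unions of two pairs are blocks. Assume that $M$ contains none.

\begin{defn}
The graph $G$ is obtained from the twelve pairs as follows. Join complementary pairs of $1234$ by three edges of color $s$, and complementary pairs of $5678$ by three edges of color $t$. Then identify a pair of $1234$ with a pair of $5678$ whenever their union is a block.
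\end{defn}

By (M3), each vertex lies on at most one edge of each color. As there is no V\'amos configuration, any two pairs of different colors at the same vertex form a block. Hence a realization of $M$ amounts to two involutions $\sigma,\tau$ of $\PP^1$ and a map from the vertices of $G$ to $\PP^1$ with two properties:
\begin{itemize}
\item $\sigma$ exchanges the ends of each $s$-edge, and $\tau$ those of each $t$-edge;
\item the map is injective, except that the ends of an isolated edge may coincide.
\end{itemize}

The components of $G$ are alternating cycles $C_{2n}$ and alternating paths, possibly with loops at the ends. No loop is isolated. We write a path as a word, with capitals for loops. Let $P_n$ be a path with $n$ vertices and two loops; thus $P_1=ST$, and $P_2$ is $StS$ or $TsT$. We call $C_{2n}$ and $P_n$ \emph{closed}, since they must map onto whole orbits of $\langle\sigma,\tau\rangle$. Further pairs of opposite blocks come exactly from the components $C_2$ and $P_1$.

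\begin{prop}\label{prop:opp}
The matroid $M$ is realizable if and only if none of the following holds, up to exchanging the colors:
\begin{itemize}
\item[(a)] $G$ has three loops of one color;
\item[(b)] $G$ has two components from $\{C_2,P_1\}$ and a component $st$ or $St$;
\item[(c)] $G$ is $C_4+P_1$, $P_3+P_1$ or $StS+Tst$.
\end{itemize}
It has property \textup{(R)} unless $G=P_3+C_2$ or $G=P_5$, and in these cases it has two realizations. For $P_3+C_2$ they are conjugate over $\QQ(\sqrt{-3})$ and interchanged by a renumbering. For $P_5$ they are conjugate over $\QQ(\sqrt5)$ and are not equivalent under any renumbering.
\end{prop}
\begin{proof}
An involution has two fixed points, so (a) is an obstruction; assume that it does not hold. Given $\sigma$ and $\tau$, the image of a component is determined by one vertex. Put $\rho=\tau\sigma$.

\emph{Case 1. There is no closed component, or the only one is $C_2$ or $P_1$.}
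Take as parameters the ordered pairs of fixed points of $\sigma$ and $\tau$, and a starting point for each path without loops. The fixed points are arbitrary if there is no closed component. They are $(a,-a)$ and $(b,-b)$ if we put $C_2$ at $\{0,\infty\}$, and $(\infty,a)$ and $(\infty,b)$ if we put $P_1$ at $\infty$. Assign the loops of each color to distinct fixed points of its involution. The realizations form an open subset of this rational parameter space.

For general parameters $\rho$ has infinite order. Its fixed set is then the only finite orbit, and every other orbit is an infinite path with at most one loop. So the components map injectively to different orbits, and the open subset is non-empty.

\emph{Case 2. There are two components from $\{C_2,P_1\}$.}
Then $\sigma$ and $\tau$ share two orbits, so we may take $\sigma(z)=\tau(z)=-z$. This rules out (b). Otherwise all components are $P_1$, $C_2$ or isolated edges. Put the components $P_1$ at $0$ and $\infty$, and give each other component a free parameter.

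\emph{Case 3. There is a component $C_{2n}$ or $P_n$ with $n\ge2$.}
Then $\rho$ has a cycle of length $n$, so it has order $n$. We may take $\sigma(z)=1/z$ and $\tau(z)=\lambda/z$, where $\lambda$ is a primitive $n$-th root of unity, defined up to inversion. As $G$ has six edges, $n\le5$, and $\lambda$ is unique unless $G=P_5$.

The orbits are $C_2=\{0,\infty\}$, two copies of $P_n$, and infinitely many copies of $C_{2n}$. Hence $P_1$ cannot occur, and a component with a loop has at most $n$ vertices. This excludes exactly the graphs in (c). The remaining graphs are
\begin{itemize}
\item $C_6$, $P_5$, or $P_4$ with an isolated edge;
\item $C_4$ or $P_3$ with one of $s+t$, $st$, $St$, $sT$, $C_2$;
\item $StS$ with one of $s+t+t$, $st+t$, $tst$, $sT+t$, $C_2+t$, $TsT$.
\end{itemize}
A path without loops, or a cycle $C_{2n}$, fits into a general orbit and contributes a free parameter. Each other component fits into a special orbit of its own, in at most two ways.

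The map $z\mapsto-z$ commutes with $\sigma$ and $\tau$ and exchanges the two fixed points of each. So it removes the choice for one component with a loop. If that component is $P_3$, the position of a further loop is forced. If $n=2$, the map $z\mapsto1/z$ also commutes with $\sigma$ and $\tau$. It fixes $\pm1$ and exchanges $i$ with $-i$ and $0$ with $\infty$, so it removes the remaining choice. This proves (R) except for $P_3+C_2$ and $P_5$.

For $P_3+C_2$ the three points of $P_3$ fix the coordinate, and $C_2$ can be put on the fixed points of $\rho$ in two ways. They are conjugate over $\QQ(\sqrt{-3})$. The renumbering that reverses both edges of $C_2$ and both loops of $P_3$ interchanges them.

For $P_5$ the vertices go to $1,\lambda,\lambda^{-1},\lambda^2,\lambda^{-2}$, and their cross-ratios lie in $\QQ(\lambda+\lambda^{-1})=\QQ(\sqrt5)$. The pair of opposite blocks is unique, so $\lambda+\lambda^{-1}$ is an invariant of the unnumbered arrangement. It distinguishes the two realizations.
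\end{proof}

\section{Arrangements without opposite points}\label{sec:rest}

\begin{prop}\label{prop:rest}
Let $M$ be sparse without opposite blocks. It is realizable if and only if it is not a Fano system and $\Gamma$ does not have both $A_3$ and $\tilde A_3$ as components. All such matroids have property \textup{(R)}, except for one. Its realizations form two rational curves, conjugate over $\QQ(\sqrt{-3})$ and interchanged by a renumbering.
\end{prop}
\begin{proof}
\emph{Two squares.} Suppose that $\Gamma$ has a component $\tilde A_3$ and another component $A_3$ or $\tilde A_3$. By Lemma~\ref{lem:orth} the blocks are seven or eight of
\[
1234,\ 1678,\ 3456,\ 2578;\qquad 1357,\ 2467,\ 1458,\ 2368,
\]
and possibly one of $1256$, $3478$. The last two are the sets of common points of adjacent quadruples in the first and the second cycle. Exchanging the cycles if necessary, we may assume that $1256$ is not a block.

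Use $p_1,p_2,p_5,p_6$ as a basis, with coordinates $(x_1,x_2,x_5,x_6)$. No coordinate of the other four points vanishes. Let $r^{ij}_{km}$ be the value of $x_i/x_j$ at $p_k$ divided by its value at $p_m$. The eight coplanarities say that the eight factors of the identity
\[
r^{65}_{34}\,r^{25}_{78}\,r^{12}_{34}\,r^{16}_{78}\,r^{26}_{37}\,r^{15}_{47}\,r^{62}_{48}\,r^{51}_{38}=1
\]
are equal to 1. So any seven imply the eighth. Together with Proposition~\ref{prop:ell}, this proves the first assertion. When all eight hold, we can normalize
\[
p_3=(1,1,1,1),\quad p_4=(a,a,1,1),\quad p_7=(ab,1,b,1),\quad p_8=(ab,a,ab,1).
\]
The determinant of these points is $\pm(a-1)^2(ab^2-1)$, and $a\neq1$. So (R) holds whether or not $3478$ is a block.

\emph{Removing a point.} For any point $e$, the dual of $M\setminus e$ is simple of rank 3 on seven points. Hence $M\setminus e$ has property (R) by Lemma~\ref{lem:plane}. Call $e$ \emph{removable} if it lies in at most two blocks, or in exactly three blocks with no second common point. In the first case the corresponding planes are distinct. In the second, two of the blocks share a point $f\ne e$, and by (M3) the third plane does not contain $p_f$. So the three planes meet in a single point. In both cases Lemma~\ref{lem:add} gives (R). We may therefore assume that neither $M$ nor $M^*$ has a removable point.

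\emph{A pencil.} Suppose that the point $8$ lies in exactly three blocks, which we can number $1278$, $3478$, $5678$. The blocks missing $7$ lie in $\{1,\dots,6\}$, and their complements there are disjoint pairs. There are three of them, since $7$ is not removable in $M^*$. As no two blocks are opposite, we can number them $2345$, $1456$, $1236$. The only other possible blocks are $1357$ and $2467$, and both occur because $1$ and $2$ are not removable. This matroid is isomorphic to its dual.

The lines $16$, $23$, $45$ meet in a point $o$. Take $p_1,p_3,p_5,o$ as a basis, with $p_6=p_1+o$, $p_2=p_3+o$, $p_4=p_5+o$. Then $p_7=(x,y,z,0)$ with $x+y+z=0$. The planes $127$, $347$, $567$ have coefficients
\[
(0,z,-y,-z),\qquad(-z,0,x,-x),\qquad(y,-x,0,-y).
\]
They must share a line, which means $xy+yz+zx=0$, and $p_8$ moves on that line. We obtain two conjugate families, and the permutation $(12)(36)(45)$ interchanges them by exchanging $x$ and $y$.

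\emph{An octagon.} In the remaining case every point lies in at least four blocks and is missed by at least four. If there are nine or more blocks, $\Gamma$ has two extended components, and we are in the case of two squares. If there are eight, their sum is $4\cdot\mathbf 1$. Then every vertex of $\Gamma$ has degree 2, so $\Gamma$ is $2\tilde A_3$ or $\tilde A_7$.

By Lemma~\ref{lem:long} below there is only one system $\tilde A_7$, with blocks $\{i,i+1,i+2,i+4\}$ modulo 8. In the basis $p_0,\dots,p_3$, five of the blocks give
\[
p_4=(1,1,1,0),\quad p_5=(0,1,a,1),\quad p_6=(1,1,b,c),\quad p_7=(u,1,0,c).
\]
The other three give $u(a-1)=a$, $b=ac-c+1$ and $bu=ac(u-1)$. Thus $u=a/(a-1)$ and $b=c=1/(2-a)$, and (R) holds.
\end{proof}

The next lemma is purely combinatorial and will also be used in the count.

\begin{lemma}\label{lem:long}
Let $d=4$. There are eight connected systems that contain $A_4$ and have no orthogonal quadruple: one for each of $A_6$, $A_7$, $\tilde A_7$, $E_6$, $\tilde E_6$, $\tilde E_7$, and two for $E_7$. There are no other systems with these diagrams.
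\end{lemma}
\begin{proof}
Let $Q_1Q_2Q_3Q_4$ be a path $A_4$, with $Q_1=1678$, $Q_2=1234$, $Q_3=2578$. By Lemma~\ref{lem:orth} we may take $Q_4=1356$ or $3467$. Call the path \emph{positive} in the first case, that is, when $Q_1\cap Q_2\subset Q_4$. Reversing the path changes its sign, and so does taking complements. For the positive path, the further quadruples allowed by (M3) are as follows, where $x\in\{7,8\}$.
\[
\begin{array}{c|c|c|c|c}
\text{adjacent to }Q_1&\text{to }Q_2&\text{to }Q_3&\text{to }Q_4&\text{to none}\\\hline
2456,\ 345x&456x&346x&3478,\ 246x&145x,\ 236x
\end{array}
\]

Each entry of the first four columns is orthogonal to $1457$ or $1458$. So $A_4$, $A_5$ and $D_5$ have an orthogonal quadruple. Up to complements, $D_6$ is obtained by adding $3467$ and one of $2456$, $3458$, and it is orthogonal to $1457$. An extended diagram has the same orthogonal quadruples as its Dynkin diagram. All remaining diagrams contain $A_6$ or $E_6$.

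Read the middle of $A_6$ in the positive direction. Up to the transposition $(78)$, its ends must be $3457$ and $2467$. No quadruple is orthogonal to this system, and none extends it to $D_7$. It can be prolonged only by $2368$ or $1458$, and adding both gives $\tilde A_7$. So $\tilde A_7$ is unique and equals the cyclic system above. By its cyclic symmetry, $A_7$ is unique as well.

For $E_6$ we add $3467$ and $2468$, again uniquely up to $(78)$, and no quadruple is orthogonal to the result. The mirror path $2468,Q_4,Q_3,Q_2$ is negative. Taking complements, we see that in any $E_6$ exactly one of these two paths is positive. Hence $E_6$ is unique, and no renumbering exchanges its long arms. Its three arms can be prolonged only by $1458$, $1457$ and $3458$. The first gives $\tilde E_6$, each of the others gives $E_7$, and the last two together give $\tilde E_7$. Larger diagrams have rank greater than 7.
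\end{proof}

\section{Classification}\label{sec:class}

\subsection{Matroids with a triplet or a quintuple}

\begin{prop}\label{prop:238}
There are $245$ non-sparse admissible matroids, and $238$ of them are realizable.
\end{prop}
\begin{proof}
By duality it suffices to count those with $l\ge q$. Table~\ref{tab} lists the possible triplets and quintuples, and the number of ways of adding blocks. We sometimes write $a,b,c$ for $6,7,8$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|r|l|l|c|c|}
\hline
row&triplets&further quintuples&$l>q$&$l=q$\\\hline
1&$abc$&&43&\\
2&&$12abc$&&52\\
3&&$1234a$&&7\\
4&&$12345$&&1\\\hline
5&$123,\ 145$&&21&\\
6&&$123ab$&&11\\
7&&$24abc$&&2\\\hline
8&$123,\ 456$&&4&\\
9&&$12347$&3&\\
10&&$12378$&1&\\
11&&$12347,\ 12358$&&2\\
12&&$12347,\ 14568$&&3\\
13&&$12378,\ 14567$&&1\\
14&&$12378,\ 45678$&&1\\\hline
15&$123,\ 145,\ 167$&&&6\\\hline
16&$123,\ 345,\ 567$&&3&\\
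17&&$12368$&&2\\\hline
18&$123,\ 145,\ 678$&&1&\\
19&&$24678$&1&\\
20&&$24678,\ 35678$&&1\\\hline
21&$123,\ 345,\ 567,\ 178$&&&2\\\hline
&total&&77&91\\\hline
\end{tabular}
\medskip
\caption{Non-sparse admissible matroids with $l\ge q$. Quintuples that are unions of two triplets are not listed.}\label{tab}
\end{table}

The list of rows follows from (M1) and (M2). If $123$ and $145$ are triplets, a further quintuple has the form $123ab$ or $24abc$, and a further triplet meets $12345$ in at most one point. Among any three triplets two meet, so three triplets are as in row 15, 16 or 18. Only row 16 admits a fourth triplet, and there is no fifth. If two triplets are disjoint, every quintuple contains one of them. It remains to apply (M3).

\emph{Rows 1--4.} Draw the block formed by a letter and the three digits other than $i,j$ as an edge $ij$, colored by that letter. Draw the block formed by the four digits other than $i$ as a mark on $i$. By (M3) we get a simple graph on five vertices whose edges are divided into at most three matchings, with at most one mark, placed on an isolated vertex.

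Each of the eleven graphs on four vertices has one such division up to isomorphism, except that two disjoint edges, the 3-edge path and the square have two. This gives 14, to be counted with and without a mark. There are twelve graphs on five vertices with all degrees between 1 and 3. The one with seven edges has no division, and the path has three. The square with a pendant edge has two, and so has the disjoint union of an edge and a 2-edge path. The other eight have one. So row 1 gives $2\cdot14+15=43$.

In row 2 every edge meets $\{1,2\}$. A mark on 1 leaves a star at 2, in 4 ways. Otherwise the edges at 1 and the edges at 2, apart from $12$, define two disjoint matchings between $k$ unmarked digits from $\{3,4,5\}$ and $m$ colors. Here $k=2$ if there is a mark, $m=2$ if $12$ is an edge, and both equal 3 otherwise. So we count unordered pairs of disjoint matchings in $K_{k,m}$. The union of such a pair consists of paths, denoted by their lengths, and cycles. Sorted by the smallest graph containing them, with multiplicities in brackets, they are
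\begin{align*}
K_{2,2}:&\quad \emptyset,\quad 1,\quad 1+1\ [2],\quad 2\ [2],\quad 3,\quad C_4;\\
K_{2,3}\text{ and }K_{3,2}:&\quad 2+1,\quad 4;\\
K_{3,3}:&\quad 1+1+1\ [2],\quad 3+1\ [2],\quad 2+2,\quad 5,\quad C_4+1,\quad C_6.
\end{align*}
So row 2 gives $4+8+10+10+20=52$. In row 3 we have two matchings on $\{1,2,3,4\}$ and no mark. Their union is one of the six subgraphs of a square, and two disjoint edges count twice. Row 4 has no blocks.

\emph{Rows 5--7.} A block is either two letters with an edge of the square $\{2,3\}\times\{4,5\}$, or $abc$ with one digit. Color the edge by the missing letter, or mark the digit. The same rules apply as before. The subgraphs of a square have 9 divisions, to be counted with no mark and with a mark on 1. A mark on 2 leaves 3 possibilities, so the total is 21. In row 6 only the colors $a,b$ occur and a mark lies on 4 or 5. The list for $K_{2,2}$ then gives $8+3$. In row 7 only the edge $35$ can occur.

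\emph{Rows 8--21.} In rows 8--14 the blocks are $78ij$, where the pairs $ij$ form a matching between the two triplets. The quintuple $12347$ forbids $j=4$, the quintuple $12378$ forbids all blocks, and the others act similarly. In row 15 the blocks consist of 8 and pairwise non-adjacent vertices of the cube $\{2,3\}\times\{4,5\}\times\{6,7\}$. There are $1,1,2,1,1$ such sets of sizes $0,\dots,4$. In row 16 the blocks are $48ij$ for a matching between $\{1,2\}$ and $\{6,7\}$, and in row 17 also $j=7$. Rows 18--20 have no blocks, and in row 21 only $2468$ can occur.

The total is $2\cdot77+91=245$, and Proposition~\ref{prop:five} removes seven.
\end{proof}

\subsection{Sparse matroids}

We first explain how to count with the graph $G$ of Section~\ref{sec:opp}. Renumbering $1234$ permutes the three $s$-edges arbitrarily and reverses any even number of them, and likewise for $5678$. So the ways of labelling a given $G$ by pairs are described by two parities, one for each color. The matroids with an ordered pair of opposite blocks and graph $G$ correspond to the orbits of the symmetries of $G$ on these four choices.

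Reversing a loop or an isolated edge changes the parity of its color. Reflecting a symmetric path changes the parity of the color of its middle edge. A reflection of $C_6$ changes both parities, and exchanging isomorphic components changes neither. To forget the order of the opposite blocks we also allow the colors to be exchanged.

Two blocks are joined by a simple edge of $\Gamma$ exactly when they sit at two vertices of $G$ joined by just one edge. For example, the components $sts$, $Sts$, $StS$, $C_4$, $P_3$ of $G$ give the components $A_2$, $A_3$, $\tilde A_3$, $\tilde A_3$, $\tilde D_4$ of $\Gamma$.

\begin{prop}\label{prop:217}
There are $217$ realizable sparse admissible matroids.
\end{prop}
\begin{proof}
Call the components $A_1$ and $\tilde A_1$ \emph{small}, and let $\Gamma'$ be the union of the other components. Either $\Gamma'$ is empty, or it is one of $A_2$, $A_3$, $\tilde A_3$, $D_4$, $\tilde D_4$, or it has an induced subgraph $A_4$ or $2A_2$.

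\smallskip
\emph{Case 1. $\Gamma'$ is empty: $51$ types.}
The blocks are planes of $\FF_2^3$. An isomorphism between two such systems respects the linear relations among the characteristic functions and the constant 1, so it can be induced by an affine map. The seven parallel classes form a Fano plane. Let $\mathcal S$ and $\mathcal D$ be the sets of classes containing one and two blocks. Up to translation, the blocks in $\mathcal S$ are determined by their sum, the constant 0 or 1, over each linear relation in $\mathcal S$. A V\'amos configuration is a line with two points in $\mathcal D$ and one in $\mathcal S$. We discard these.
\begin{itemize}
\item $\mathcal D=\emptyset$. For $\#\mathcal S=0,\dots,7$ there are $1,1,1,3,4,3,3,4$ types. Indeed, three points form a triangle or a line, and each of the two shapes of four points has one relation. Five, six and seven points contain two, four and seven lines. The number of lines with sum 1 then determines the type, and it lies in $\{0,1,2\}$, $\{0,2,4\}$ and $\{0,3,4,7\}$ respectively. Removing the two Fano systems leaves 18.
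\item $\#\mathcal D=1$. Each of the three lines through this point contributes $s+t$, $st$, $St$ or $sT$ to $G$. Up to exchanging the colors, seven graphs contain $s+t$, and each gives one type. The graphs $3(st)$, $2(st)+St$, $st+2(St)$, $st+St+sT$, $2(St)+sT$ give $3,2,2,1,1$ types. The graph $3(St)$ is excluded by Proposition~\ref{prop:opp}(a). This makes 16.
\item $\#\mathcal D=2$. Then $\mathcal S$ lies among the four points off the line through $\mathcal D$, which are permuted like the vertices of a square. There are six subsets, and the full one counts twice. All 7 types are realizable.
\item $\mathcal D$ is a line. There are five subsets of the other four points, and the full one gives $P_1+St+sT$ or $P_1+2(St)$. The last is excluded by (a), which leaves 5.
\item $\mathcal D$ contains a triangle. Form $G$ at one of its vertices. By (b) we need $\mathcal S=\emptyset$, and by (a) we need $\#\mathcal D<7$. For $\#\mathcal D=3,4,5,6$ there are $1,2,1,1$ types, and all 5 are realizable.
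\end{itemize}
The total is $18+16+7+5+5=51$.

\smallskip
\emph{Case 2. $\Gamma'$ is $A_2$, $A_3$, $\tilde A_3$, $D_4$ or $\tilde D_4$: $93$ types.}
By Lemma~\ref{lem:orth}, the small components lie on three disjoint edges of $K_{3,3}$. Each edge is in one of four states: no arrow, one of the two arrows, or both.

For $A_2$ and $D_4$ we count multisets of three states, and there are 20. For $\tilde D_4$ the small components are unions of two of the pairs $15$, $26$, $37$, $48$, which can be permuted arbitrarily. So we count the 11 graphs on four vertices.

For $A_3$ the edge $26$ has four states. The reflection $(12)(56)$ fixes $1256$ and exchanges the two directions across the square. It reduces the ten multisets of two states to seven, so there are 28 types. They remain distinct for $\tilde A_3$. Indeed, $1256$ is the set of common points of adjacent blocks, and two disjoint arrows of the square have the same direction exactly when their blocks meet inside $1256$.

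This gives $20+20+11+28+28=107$ matroids. A V\'amos configuration consists of small components, since a quadruple orthogonal to $1234$ and $1256$ meets $1278$ in an even number of points. So it means two edges with both arrows and one with a single arrow. For $A_2$, $D_4$, $\tilde D_4$, $A_3$, $\tilde A_3$ this happens $2,2,1,3,3$ times.

The other obstructions in Proposition~\ref{prop:opp} that apply here are
\[
StS+St+t,\qquad StS+P_1+t,\qquad C_4+P_1,\qquad P_3+P_1.
\]
Each graph gives one matroid. The middle two both give the unique system $\tilde A_3+3\tilde A_1$, and the outer two give $\tilde A_3+\tilde A_1+2A_1$ and $\tilde D_4+3\tilde A_1$. There remain $107-11-3=93$ types.

\smallskip
\emph{Case 3. $\Gamma'$ contains $A_4$ or $2A_2$: $73$ types.}
The quadruples orthogonal to $A_4$ or $2A_2$ lie on two adjacent edges of $K_{3,3}$, which are exchanged by a transposition $(ij)$. So there is at most one small component. If both edges are orthogonal to $\Gamma'$, then so is $e_i-e_j$, and $(ij)$ fixes each block of $\Gamma'$. Hence a complementary pair of quadruples orthogonal to $\Gamma'$, if it exists, is unique up to symmetry.

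It follows that the systems $\Gamma'$ having an orthogonal quadruple correspond bijectively to the systems $\Gamma'+\tilde A_1$. The systems $\Gamma'+A_1$ correspond to the systems $\Gamma'+\tilde A_1$ with an order on the opposite blocks.

The graphs $G$ in question have a component with five or six edges, or two components with three. We count them with ordered colors.
\begin{itemize}
\item The graphs $ststst$, $Ststst$, $ststsT$, $P_5$, $C_6$ give $4,2,2,1,2$ types.
\item The six paths with five edges, each with an isolated edge, give one type each.
\item The nine unions of one of $sts$, $Sts$, $StS$ with one of $tst$, $Tst$, $TsT$ give one type each, except that $sts+Tst$ and $Sts+tst$ give two.
\end{itemize}
This makes $11+6+11=28$. Exchanging the colors fixes eight of them: two for $ststst$, one for $P_5$, two for $C_6$, and three in the last group. So there are $(28+8)/2=18$ unordered types.

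Suppose finally that no quadruple is orthogonal to $\Gamma'$. If $\Gamma'$ is connected, Lemma~\ref{lem:long} gives 8 types. If not, it has a component $A_2$ by Lemma~\ref{lem:orth}(2) and (3), and the other arrows cover a whole side of $K_{3,3}$. They form two paths of length 2, a path of length 4, a hexagon, or a path of length 5 in one of two directions. This gives 5 types.

Altogether there are $18+18+28+8+5=77$ matroids. By Propositions~\ref{prop:opp} and~\ref{prop:rest}, the non-realizable ones are those with $\Gamma'=\tilde A_3+A_3$. They come from $G=StS+Tst$, and there are $1+1+2$ of them. There remain 73.

\smallskip
The three cases give $51+93+73=217$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The types of octic arrangements are the realizable admissible matroids. By Propositions~\ref{prop:238} and~\ref{prop:217} there are $238+217=455$ of them. By Propositions~\ref{prop:five}, \ref{prop:opp} and~\ref{prop:rest}, all have property (R) except four, which come from the M\"obius--Kantor configuration, the graph $P_3+C_2$, the graph $P_5$ and the pencil. (These are Nos.~451, 452, 453 and 454 of \cite{CK2}.) The graph $P_5$ gives two non-equivalent arrangements conjugate over $\QQ(\sqrt5)$. In the other three cases a renumbering interchanges the two conjugate families, so either family contains every arrangement of that type.
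\end{proof}

\end{document}
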